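\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\Om}{\Omega}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}

\title{Influence and susceptibility for monotonic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graham and Grimmett proved that, under a monotonic measure on
$\{0,1\}^N$, a balanced increasing event has a coordinate whose
conditional influence is at least of order $(\log N)/N$. We show that
$\log N$ may be replaced by $\log N+\chi/\log(e\chi)$, where
$\chi\in[1,N]$ is the susceptibility of the measure. For all $N$ and
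$\chi$, this is best possible up to the factor $\log(e\chi)$. For the
critical Ising model in two dimensions, it raises the bound from
$(\log N)/N$ to $N^{-1/8}/\log N$, and the new bound holds at every
site. The proof rests on a quantitative FKG inequality of Chv\'atal
type, valid for all monotonic measures. We show also that the influence
theorem fails if monotonicity is weakened to positive association.
\end{abstract}

\section{Introduction}

An influence theorem says that a non-trivial event must depend
appreciably on at least one of the underlying variables. The first such
results, due to Kahn, Kalai, and Linial \cite{KKL} and to Bourgain,
Kahn, Kalai, Katznelson, and Linial \cite{BKKKL}, concern independent
variables. Graham and Grimmett \cite{GG06} carried them over to the
dependent variables of ferromagnetic statistical mechanics.

Let $I=\{1,2,\dots,N\}$ and $\Om=\{0,1\}^I$. Let $\mu$ be a probability
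measure on $\Om$ that gives every point strictly positive mass, and let
$X=(X_i:i\in I)$ have law $\mu$. The \emph{conditional influence} of $j$
on an increasing event $A$ is
\begin{equation}\label{inf}
I_A(j)=\mu(A\mid X_j=1)-\mu(A\mid X_j=0)=\frac{\cov(1_A,X_j)}{\var(X_j)}.
\end{equation}
The main theorem of \cite{GG06} states that, if $\mu$ is monotonic
(equivalently, satisfies the FKG lattice condition), then
\begin{equation}\label{GG}
\max_{j\in I} I_A(j)\ge c\min\{\mu(A),1-\mu(A)\}\,\frac{\log N}{N}
\end{equation}
for an absolute constant $c>0$.

Several developments have followed. Graham and Grimmett \cite{GG11}
bounded the total influence $\sum_jI_A(j)$ from below by a constant
multiple of $\var(1_A)\log[1/(2\max_jI_A(j))]$. Duminil-Copin, Raoufi,
and Tassion \cite{DRT} proved the OSSS inequality for monotonic
measures, which gives more when $A$ is determined by an algorithm of
small revealment. Koehler, Lifshitz, Minzer, and Mossel \cite{KLMM}
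obtained influence theorems for rapidly mixing Markov fields. Each of
these results recovers for a dependent measure the bound known for
independent variables, and none becomes stronger as the correlations
grow. It is observed in \cite{GG06} that positive dependence tends to
increase influences, but no estimate of the gain is given there.

Our purpose is to supply such an estimate, valid for every monotonic
measure and every increasing event. Define the \emph{susceptibility} of
$\mu$ by
\begin{equation}\label{chi}
\chi=\chi(\mu)=\min_{i\in I}\sum_{j\in I}\frac{\cov(X_i,X_j)}{\var(X_j)}.
\end{equation}
This is the least total influence of an event of the form $\{X_i=1\}$.
For monotonic $\mu$, each summand lies in $[0,1]$ and that with $j=i$
equals $1$, so that $1\le\chi\le N$. Product measures have $\chi=1$, and
the zero-field Ising model on a torus has
$\chi=\sum_j\langle\sigma_0\sigma_j\rangle$. We shall prove that
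\[
\max_{j\in I} I_A(j)\ge \frac cN\min\{\mu(A),1-\mu(A)\}
\left(\log N+\frac{\chi}{\log(e\chi)}\right),
\]
and that the last bracket cannot be replaced by anything of larger order
than $\log N+\chi$. When $\chi$ grows as a power of $N$, as is usual at
a critical point, this improves (\ref{GG}) by a power of $N$.

The new term comes from a correlation inequality: up to a logarithmic
factor, $\cov(1_A,g)$ is at least $\var(1_A)\min_i\cov(X_i,g)$ for every
increasing function $g$. Quantitative inequalities of this kind were
initiated, for the uniform measure, by Talagrand \cite{Tal}. Friedgut,
Kahn, Kalai, and Keller \cite{FKKK} related them to Chv\'atal's
conjecture on intersecting families, and conjectured that, under the
uniform measure,
\begin{equation}\label{chv}
\cov(1_A,1_B)\ge c\,\var(1_A)\min_{i\in I}I_B(i)
\qquad\text{for increasing }A,B.
\end{equation}
They proved this with a logarithmic loss, and the full statement has
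recently been established by Chang, Liu, and Liu \cite{CLL}; see also
\cite{Kee}. These proofs use the Fourier basis of the cube. The results
do not pass to monotonic measures by the encoding of \cite{GG06}, since
the influences after encoding may be far smaller than the conditional
influences. We combine that encoding with a second, independent sample
from $\mu$, which is used to decide which of the encoding variables are
resampled.

The influence theorem and the correlation inequality are stated and
proved in Section 2. Section 3 contains the resulting bound on the slope
of a threshold, which requires no symmetry, and Section 4 treats the
critical Ising model. In Section 5, we construct positively associated
measures for which all influences are of order $1/N$. The removal of the
factor $\log(e\chi)$ is left open, and is discussed in Section 6.

\section{Influence and susceptibility}

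We first fix notation. For $x\in\Om$, let $x^{i+}$ and $x^{i-}$ be
obtained from $x$ by setting the $i$th coordinate to $1$ and $0$,
respectively, and write $\partial_iu(x)=u(x^{i+})-u(x^{i-})$. A function
$u:\Om\to\RR$ is \emph{increasing} if $\partial_iu\ge0$ for all $i$. We
write $|x|=\sum_ix_i$. For $R\subseteq I$, the restriction of $x$ to $R$
is $x_R$, and $\mu(\cdot\mid x_R)$ denotes $\mu$ conditioned on
$X_R=x_R$.

A measure $\mu$ is \emph{positive} if $\mu(x)>0$ for all $x$, and
\emph{positively associated} if any two increasing functions have
non-negative covariance. A positive measure is \emph{monotonic} if and
only if
\begin{equation}\label{lattice}
\mu(x\vee y)\mu(x\wedge y)\ge\mu(x)\mu(y),\qquad x,y\in\Om.
\end{equation}
We use the following standard properties of such a measure, valid for
all $R\subseteq I$; see \cite{FKG} and \cite[Chapter 2]{G-RC}.
\begin{itemize}
\item[(M1)] Each $\mu(\cdot\mid x_R)$ is a positive monotonic measure on
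$\{0,1\}^{I\sm R}$, and is positively associated.
\item[(M2)] If $f$ is increasing, then $\mu(f\mid x_R)$ is increasing in $x$.
\end{itemize}
In particular, for increasing $f$ and $g$, both terms on the right side of
\begin{equation}\label{split}
\cov(f,g)=\cov\bigl(\mu(f\mid X_R),g\bigr)+\EE\cov(f,g\mid X_R)
\end{equation}
are non-negative.

Here is our main result.

\begin{thm}[Influence]\label{main}
Let $\mu$ be a positive monotonic probability measure on $\Om$ with
susceptibility $\chi$, and let $A$ be an increasing event. Then
\begin{equation}\label{total}
\sum_{j\in I}I_A(j)\ge \mu(A)(1-\mu(A))\,\frac{\chi}{9\log(e\chi)}.
\end{equation}
Consequently, for an absolute constant $c>0$, there exists $j\in I$ with
\begin{equation}\label{max}
I_A(j)\ge \frac cN\min\{\mu(A),1-\mu(A)\}
\left(\log N+\frac{\chi}{\log(e\chi)}\right).
\end{equation}
\end{thm}

The following example shows that little room is left. Let $N\ge2$ and
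$\chi\in[1,N)$, put $\eps=(\chi-1)/(N-1)\le\chi/N$, and let
\[
\mu=(1-\eps)\upsilon+\tfrac12\eps(\delta_{\mathbf 0}+\delta_{\mathbf 1}),
\]
where $\upsilon$ is uniform on $\Om$ and $\mathbf 0$, $\mathbf 1$ are
the constant configurations. Two incomparable configurations are
non-constant, and so have the least possible mass. Hence (\ref{lattice})
holds. We have $\var(X_j)=\frac14$ and $\cov(X_i,X_j)=\frac14\eps$ for
$i\ne j$, so the susceptibility is $\chi$. Let $A$ be the `tribes' event
of Ben-Or and Linial \cite{BOL}, for which
$\upsilon(A)\in[\frac14,\frac34]$ and the influences $I_A^\upsilon(j)$
under $\upsilon$ are at most $C(\log N)/N$. Then
$\mu(A)\in[\frac14,\frac34]$, and
\begin{equation}\label{example}
I_A(j)=(1-\eps)I^\upsilon_A(j)+\eps\le\frac{C\log N+\chi}{N},\qquad j\in I.
\end{equation}
Thus (\ref{max}) has the right order up to the factor $\log(e\chi)$. In
particular, the effects of dimension and of dependence add, and do not
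multiply.

Theorem \ref{main} is a consequence of the next inequality.

\begin{thm}[Correlation]\label{corr}
Let $\mu$ be a positive monotonic probability measure on $\Om$, and let
$A\ne\varnothing,\Om$ be increasing. Set
\[
v=\mu(A)(1-\mu(A)),\qquad K=\frac1v\sum_{i\in I}\cov(1_A,X_i).
\]
Then $1\le K\le N$, and there exists a probability vector
$(\lambda_i:i\in I)$ such that, for all increasing $g:\Om\to\RR$,
\begin{equation}\label{correq}
\cov(1_A,g)\ge\frac{v}{9\log(2eK)}\sum_{i\in I}\lambda_i\cov(X_i,g).
\end{equation}
\end{thm}

Three lemmas are needed. The first concerns two independent samples
conditioned on their sum. This device is known as `folding'; see
\cite{vdBG,Gan} for its use in correlation inequalities.

\begin{lem}\label{exchange}
Let $X$ and $Y$ be independent with the positive monotonic law $\mu$.
Suppose that $F:\Om^2\to\RR$ satisfies
\begin{equation}\label{swap}
F(x^{i+},y^{i-})\ge F(x^{i-},y^{i+}),\qquad x,y\in\Om,\ i\in I.
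\end{equation}
Then $\EE[F(X,Y)g(X)]\ge\EE[F(X,Y)g(Y)]$ for all increasing $g$.
\end{lem}

\begin{proof}
Condition on $X+Y=z\in\{0,1,2\}^I$. Then $X$ takes values in the subcube
$\Om_z=\{x\in\Om:z-x\in\Om\}$, with probabilities proportional to
$\mu(x)\mu(z-x)$. The map $x\mapsto z-x$ interchanges $\vee$ and
$\wedge$ on $\Om_z$. The conditional law therefore satisfies
(\ref{lattice}), and is positively associated. The functions $F(x,z-x)$
and $g(x)-g(z-x)$ are increasing on $\Om_z$, the first by (\ref{swap}),
and the second has conditional mean zero by symmetry. Their product thus
has non-negative conditional mean. Now average over $z$.
\end{proof}

We turn to the sequential encoding used in \cite{GG06}. Let
$U=(U_i:i\in I)$ be independent and uniform on $[0,1]$. For an ordering
$\pi=(\pi_1,\dots,\pi_N)$ of $I$, write $W_k=\{\pi_1,\dots,\pi_k\}$,
with $W_0=\varnothing$. Define $Z=Z^\pi\in\Om$ by setting, for
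$k=1,2,\dots,N$ in turn,
\begin{equation}\label{rule}
Z_{\pi_k}=1\quad\text{if and only if}\quad
U_{\pi_k}>1-\mu\bigl(X_{\pi_k}=1\,\big|\,X_{W_{k-1}}=Z_{W_{k-1}}\bigr).
\end{equation}
Then $Z$ has law $\mu$, and $Z_{W_k}$ depends on $U_{W_k}$ only. By (M2)
and induction, the rule has the following property.
\begin{itemize}
\item[(E)] If $Z_{W_k}$ is prescribed, and the remaining coordinates are
generated by (\ref{rule}) with $U$ held fixed, then $Z$ is an increasing
function of the prescribed values.
\end{itemize}
Let $A$, $v$, $K$ be as in Theorem \ref{corr}, and put
$h^\pi=1_A(Z^\pi)$, viewed as a function of $U$.

A square-integrable function $h$ of $U$ has the orthogonal
(Hoeffding--Efron--Stein) decomposition $h=\sum_{S\subseteq I}h_S$,
characterized by $\EE(h\mid U_T)=\sum_{S\subseteq T}h_S$ for all $T$;
see \cite{ES}. With $\|\cdot\|$ the $L^2$ norm, let
\begin{equation}\label{V}
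V_T(h)=\EE\var(h\mid U_{I\sm T})=\sum_{S:\,S\cap T\ne\varnothing}\|h_S\|^2,
\qquad T\subseteq I.
\end{equation}
We note two properties:
\begin{gather}
V_{T\cup\{i\}}(h)-V_T(h)\le V_{\{i\}}(h),\label{subadd}\\
|V_T(h)-V_T(h')|\le\EE|h-h'|\qquad\text{for $\{0,1\}$-valued }h,h'.\label{lip}
\end{gather}
The first is immediate from (\ref{V}). The second holds because
$V_T(h)=\EE[P(1-P)]$ with $P=\EE(h\mid U_{I\sm T})$, and $t(1-t)$ is
$1$-Lipschitz on $[0,1]$.

The next estimate is a variant of those in \cite{GG06,DRT}.

\begin{lem}\label{single}
For every ordering $\pi$ and every $i\in I$, we have
$V_{\{i\}}(h^\pi)\le\cov(1_A,X_i)$.
\end{lem}

\begin{proof}
Let $i=\pi_k$, and let $a$ be the conditional probability in
(\ref{rule}). For $b=0,1$, let $h^{(b)}$ be the value taken by $h^\pi$
when $Z_i$ is set to $b$ and the rule is continued. None of $a$,
$h^{(0)}$, $h^{(1)}$ depends on $U_i$, and $h^{(1)}-h^{(0)}\in\{0,1\}$
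by (E). Given $Z_{W_{k-1}}=x_{W_{k-1}}$, the mean of $h^{(b)}$ is
$\mu(A\mid x_{W_{k-1}},X_i=b)$. Therefore,
\[
V_{\{i\}}(h^\pi)=\EE\bigl[a(1-a)(h^{(1)}-h^{(0)})\bigr]
=\EE\cov(1_A,X_i\mid X_{W_{k-1}}),
\]
and the claim follows from (\ref{split}).
\end{proof}

Let $\EE_\pi$ denote the average over all $N!$ orderings, and define
\[
b(k,r)=\EE_\pi\sum_{S:\,S\cap W_r=\{\pi_k\}}\|h^\pi_S\|^2,
\qquad 1\le k\le r\le N.
\]
For product measure, $b(k,r)$ does not depend on $k$. For a monotonic
measure, earlier positions carry at least as much weight as later ones.

\begin{lem}\label{position}
For $1\le k<r\le N$, we have $b(k,r)\ge b(k+1,r)$.
\end{lem}

\begin{proof}
Fix $\pi$, and write $i=\pi_k$, $j=\pi_{k+1}$, $W=W_r$. Let $\tilde\pi$
be obtained from $\pi$ by interchanging $i$ and $j$. The map
$\pi\mapsto\tilde\pi$ is a bijection that preserves $W$, so it suffices
to prove that
\begin{equation}\label{pos1}
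\sum_{S:\,S\cap W=\{i\}}\|h^\pi_S\|^2\ge
\sum_{S:\,S\cap W=\{i\}}\|h^{\tilde\pi}_S\|^2 .
\end{equation}

Hold $U_{I\sm W}$ fixed for the rest of the proof. By (E), there is an
increasing function $\eta$ on $\{0,1\}^W$, the same for both orderings,
such that $h^\pi=\eta(Z^\pi_W)$ and
$h^{\tilde\pi}=\eta(Z^{\tilde\pi}_W)$. Let
\[
\phi(t)=\EE(h^\pi\mid U_i=t)-\mu(\eta),\qquad
\tilde\phi(t)=\EE(h^{\tilde\pi}\mid U_i=t)-\mu(\eta).
\]
The two sides of (\ref{pos1}) are the averages over $U_{I\sm W}$ of
$\int_0^1\phi^2$ and $\int_0^1\tilde\phi^2$. We claim that $\phi$ and
$\tilde\phi$ are non-decreasing step functions, and that
\begin{equation}\label{pos2}
\int_{1-s}^1\phi(t)\,dt\ge\int_{1-s}^1\tilde\phi(t)\,dt,\qquad 0\le s\le1.
\end{equation}
Given this, $\phi+\tilde\phi$ is almost everywhere a constant plus a
non-negative combination of indicators of intervals $(1-s,1]$. Since
$\phi$ and $\tilde\phi$ have integral zero, it follows that
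$\int_0^1(\phi-\tilde\phi)(\phi+\tilde\phi)\ge0$, and (\ref{pos1}) is
proved.

The two sides of (\ref{pos2}) are the covariances of $h^\pi$ and
$h^{\tilde\pi}$ with $1_{\{U_i>1-s\}}$. The vector $Z_{W_{k-1}}$ is
common to the two orderings and is independent of $U_i$, so we may
compare these covariances conditionally on its value. Let $\nu$ be the
corresponding conditioning of $\mu$, and put
\[
a=\nu(X_i=1),\qquad \theta=\nu(\eta),\qquad \theta_b=\nu(\eta\mid X_i=b).
\]
The conditional mean of $h^\pi$ given $U_i=t$ is
$\theta_0+(\theta_1-\theta_0)1_{\{t>1-a\}}$, which is a non-decreasing
step function of $t$. The conditional covariance is thus
\begin{equation}\label{pos3}
(\theta_1-\theta_0)\bigl(\min\{a,s\}-as\bigr)
=\min\bigl\{s(\theta_1-\theta),\,(1-s)(\theta-\theta_0)\bigr\}.
\end{equation}

Under $\tilde\pi$, coordinate $j$ is generated before $i$, independently
of $U_i$, and the same calculation applies once we condition on its
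value too. This shows that $\tilde\phi$ is a non-decreasing step
function, and that the conditional covariance for $h^{\tilde\pi}$ is
\begin{equation}\label{pos4}
\nu\Bigl(\min\bigl\{s(\tilde\theta_1-\tilde\theta),\,
(1-s)(\tilde\theta-\tilde\theta_0)\bigr\}\Bigr),
\end{equation}
where $\tilde\theta=\nu(\eta\mid X_j)$ and
$\tilde\theta_b=\nu(\eta\mid X_j,X_i=b)$ are regarded as functions of
$X_j$. They are increasing by (M2). We have $\nu(\tilde\theta)=\theta$
and, by (M1),
\[
\nu(\tilde\theta_1)\le\nu(\tilde\theta_1\mid X_i=1)=\theta_1,\qquad
\nu(\tilde\theta_0)\ge\nu(\tilde\theta_0\mid X_i=0)=\theta_0 .
\]
The mean of a minimum is at most the minimum of the means, so
(\ref{pos4}) does not exceed (\ref{pos3}). This proves (\ref{pos2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}]
We begin by choosing a value of $r$. On classifying the non-empty sets
$S$ according to their first element in the ordering $\pi$, we find that
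$\sum_{r=1}^Nb(r,r)=v$. By Lemma \ref{single},
\[
b(r,r)\le\EE_\pi V_{\{\pi_r\}}(h^\pi)\le Kv/N.
\]
Hence $K\ge1$. Also $K\le N$, since
$\cov(1_A,X_i)/v=\mu(X_i\mid A)-\mu(X_i\mid \Om\sm A)\le1$. The terms
with $r\le N/(2K)$ contribute at most $\frac12v$ to $\sum_rb(r,r)$,
while
\[
\sum_{N/(2K)<r\le N}\frac1r\le1+\log(2K)=\log(2eK).
\]
Therefore there exists $r\in\{1,\dots,N\}$, fixed from now on, such that
\begin{equation}\label{scale}
r\,b(r,r)\ge\frac{v}{2\log(2eK)}.
\end{equation}

Let $m=\lfloor r/2\rfloor$, so that $\frac12r\le r-m\le m+1\le N$. For
an ordering $\pi$, write $R=W_m$ and $Q=W_r\sm W_m$. For $x\in\Om$, let
$h^{\pi,x}$ be the value of $1_A(Z)$ when we prescribe $Z_R=x_R$ and
generate the other coordinates by (\ref{rule}). This is the encoding of
$A$ under the measure $\mu(\cdot\mid x_R)$. It has mean
$\mu(A\mid x_R)$, and it is increasing in $x$ by (E). For $y\in\Om$, let
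$Q(y)=\{i\in Q:y_i=1\}$, and define
\[
\Lambda(x,y)=\EE_\pi V_{Q(y)}(h^{\pi,x}),\qquad
u_k(x)=\EE_\pi\,\mu(A\mid x_{W_k}).
\]
By (\ref{split}),
\begin{equation}\label{ucov}
\cov(u_k,g)\le\cov(1_A,g)\qquad\text{for all $k$ and all increasing $g$}.
\end{equation}

We next bound the increments of $\Lambda$ in each argument. Since
$h^{\pi,x^{i+}}\ge h^{\pi,x^{i-}}$, inequality (\ref{lip}) gives
\begin{equation}\label{dx}
\bigl|\Lambda(x^{i+},y)-\Lambda(x^{i-},y)\bigr|\le\partial_iu_m(x).
\end{equation}
For the second argument, let $D_i(x)$ be the average of
\[
\mu(A\mid x_J,X_i=1)-\mu(A\mid x_J,X_i=0)
\]
over the $m$-element subsets $J$ of $I\sm\{i\}$. For a uniformly random
ordering, the event $\{i\in Q\}$ has probability $(r-m)/N$, and given
this event, $R$ is uniform among these subsets. Similarly,
$\{i\in W_{m+1}\}$ has probability $(m+1)/N$, and given this event,
$W_{m+1}\sm\{i\}$ is uniform among them. By (\ref{subadd}), and Lemma
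\ref{single} applied to $\mu(\cdot\mid x_R)$,
\begin{align}
\Lambda(x,y^{i+})-\Lambda(x,y^{i-})
&\le\EE_\pi\bigl[1_{\{i\in Q\}}\cov(1_A,X_i\mid x_R)\bigr]\nonumber\\
&\le\frac{r-m}{4N}D_i(x)\le\frac{m+1}{4N}D_i(x)
=\tfrac14\partial_iu_{m+1}(x).\label{dy}
\end{align}

Let $X$ and $Y$ be independent with law $\mu$, and set
\[
F(x,y)=2u_m(x)+\tfrac14u_{m+1}(x)+\Lambda(x,y)-\EE\Lambda(x,Y).
\]
By (\ref{dx}), used for each of the last two terms, and by (\ref{dy}),
\[
F(x^{i+},y^{i-})-F(x^{i-},y^{i-})\ge\tfrac14\partial_iu_{m+1}(x)
\ge F(x^{i-},y^{i+})-F(x^{i-},y^{i-}).
\]
That is, $F$ satisfies (\ref{swap}). Let $g$ be increasing, and assume
without loss of generality that $\mu(g)=0$. With $H(y)=\EE\Lambda(X,y)$,
the independence of $X$ and $Y$ gives
\[
\EE[F(X,Y)g(X)]=\cov\bigl(2u_m+\tfrac14u_{m+1},g\bigr),\qquad
\EE[F(X,Y)g(Y)]=\cov(H,g).
\]
By Lemma \ref{exchange} and (\ref{ucov}),
\begin{equation}\label{Hcov}
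\cov(H,g)\le\tfrac94\cov(1_A,g).
\end{equation}

It remains to compare $H$ with a linear function. Given $U_R$, the
function $h^\pi$ coincides with $h^{\pi,x}$ for $x_R=Z_R$, and $Z_R$ has
the law of $X_R$. Since $Q$ is disjoint from $R$, we deduce from
(\ref{V}) that
\[
H(y)=\EE_\pi V_{Q(y)}(h^\pi)
=\EE_\pi\sum_{S:\,S\cap Q(y)\ne\varnothing}\|h^\pi_S\|^2 .
\]
If $i\in Q$ and $S\cap W_r=\{i\}$, then $S$ meets $Q(y^{i+})$ but not
$Q(y^{i-})$, whatever the value of $y$. Hence
\[
\partial_iH(y)\ge\ell_i:=
\EE_\pi\Bigl[1_{\{i\in Q\}}\sum_{S:\,S\cap W_r=\{i\}}\|h^\pi_S\|^2\Bigr],
\qquad y\in\Om.
\]
Thus $H(y)-\sum_i\ell_iy_i$ is increasing, and positive association yields
\begin{equation}\label{linear}
\cov(H,g)\ge\sum_{i\in I}\ell_i\cov(X_i,g).
\end{equation}
By Lemma \ref{position} and (\ref{scale}),
\[
\sum_{i\in I}\ell_i=\sum_{k=m+1}^rb(k,r)\ge\tfrac12r\,b(r,r)
\ge\frac{v}{4\log(2eK)}.
\]
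Inequality (\ref{correq}) follows from (\ref{Hcov}) and (\ref{linear}),
with $\lambda_i=\ell_i/\sum_j\ell_j$. These weights do not depend on $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $A\ne\varnothing,\Om$. Let
$\tau=v^{-1}\sum_jI_A(j)$, and note from (\ref{inf}) that $\tau\ge4K$.
Apply Theorem \ref{corr} to $g=\sum_jX_j/\var(X_j)$. We have
$\cov(1_A,g)=\tau v$, and $\cov(X_i,g)\ge\chi$ for every $i$, whence
\[
\tau\ge\frac{\chi}{9\log(2eK)}\ge\frac{\chi}{9\log(e\tau)}.
\]
This implies (\ref{total}) if $\tau\le\chi$, and (\ref{total}) is
trivial if $\tau>\chi$. Since $v\ge\frac12\min\{\mu(A),1-\mu(A)\}$, we
obtain (\ref{max}) by averaging the lower bounds for $\max_jI_A(j)$
given by (\ref{GG}) and (\ref{total}).
\end{proof}

\section{The slope of a threshold}

As in \cite{GG06}, a positive monotonic measure $\mu$ generates a family
of such measures,
\[
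\mu_p(x)=\frac1{Z_p}\mu(x)\,p^{|x|}(1-p)^{N-|x|},\qquad 0<p<1,
\]
with $Z_p$ chosen to give total mass $1$. Examples are the
random-cluster model with $q\ge1$, and the ferromagnetic Ising model
with a varying external field. Differentiation gives the formula of
\cite{BGK},
\begin{equation}\label{russo}
\frac d{dp}\mu_p(A)=\frac{\cov_p(1_A,|X|)}{p(1-p)},
\end{equation}
where $\cov_p$ is covariance under $\mu_p$. The next theorem says that
the log-odds of any increasing event rise nearly as fast as the density
of the least responsive coordinate.

\begin{thm}[Slope]\label{slope}
Let $\mu$ be positive and monotonic, let $A$ be increasing, and put
$\kappa_p=\min_i\cov_p(X_i,|X|)$. For $0<p<1$,
\[
\frac d{dp}\mu_p(A)\ge
\frac{\mu_p(A)(1-\mu_p(A))}{9\log[2e(1+\kappa_p)]}\,
\min_{i\in I}\frac d{dp}\mu_p(X_i=1).
\]
\end{thm}

\begin{proof}
Assume that $A\ne\varnothing,\Om$. Theorem \ref{corr}, applied to
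$\mu_p$ with $g(x)=|x|$, gives $K\ge\kappa_p/(9\log(2eK))$. By
considering separately the cases $K\le\kappa_p$ and $K>\kappa_p$, we
obtain $K\ge\kappa_p/(9\log[2e(1+\kappa_p)])$. Now apply (\ref{russo})
to $A$ and to the events $\{X_i=1\}$.
\end{proof}

Neither a symmetry nor an upper bound on the influences is assumed here,
in contrast to \cite{GG06,GG11}. The gain occurs at those $p$ where the
density changes rapidly. Since densities are bounded, Theorem
\ref{slope} does not by itself bound the width of the entire threshold
interval.

\section{The critical Ising model}

Consider the infinite-volume Ising measure on $\ZZ^2$ at the critical
temperature, with zero external field. Its spins have mean zero, and
there exist $c_1,c_2\in(0,\infty)$ such that
\begin{equation}\label{wu}
c_1(1+|i-j|)^{-1/4}\le\langle\sigma_i\sigma_j\rangle\le c_2(1+|i-j|)^{-1/4},
\qquad i,j\in\ZZ^2;
\end{equation}
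see \cite{MW,CHI}. Let $I$ be a box containing $N=L^2$ sites, where
$L\ge2$, and let $\mu$ be the law of the variables
$X_i=\frac12(1+\sigma_i)$, $i\in I$. This measure is positive. It is
monotonic, since (\ref{lattice}) is preserved under the taking of
marginals and limits.

\begin{thm}\label{ising}
There exists $c>0$ such that, for all $L\ge2$, all increasing events $A$
defined on the box, and \emph{every} site $j$ of the box,
\[
I_A(j)\ge c\,\mu(A)(1-\mu(A))\,\frac{N^{-1/8}}{\log N}.
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{corr} with $g=4X_j$. We have $\cov(1_A,g)=I_A(j)$ and
$K\le N$. By (\ref{wu}),
$\cov(X_i,g)=\langle\sigma_i\sigma_j\rangle\ge c_1(2L)^{-1/4}$ for all
$i\in I$.
\end{proof}

Inequality (\ref{GG}) provides only one site, with influence of order
$(\log N)/N$. The exponent $\frac18$ in Theorem \ref{ising} cannot be
reduced, even for the average over $j$, as may be seen from (\ref{wu})
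with $A=\{\sigma_i=1\}$.

\section{Positively associated measures}

It is natural to ask whether positive association could replace
monotonicity in (\ref{GG}), and hence perhaps in (\ref{max}). For an
increasing event $A$, the function $|x|-1_A(x)$ is increasing. Positive
association therefore implies that
$\sum_j\cov(1_A,X_j)\ge\var(1_A)$, and so
$\max_jI_A(j)\ge4\var(1_A)/N$. We show that nothing more is true, even
under full symmetry. Other differences between positive association and
stronger properties are discussed in \cite{Kahn}.

\begin{thm}\label{PA}
There exists $C<\infty$ with the following property. For infinitely many
$N$, there exist a positive, positively associated measure $\mu$ on
$\{0,1\}^N$ and an increasing event $A$, both invariant under a
transitive group of permutations, such that
\[
\mu(A)\in[\tfrac13,\tfrac23],\qquad \mu(X_j=1)\in[\tfrac13,\tfrac23],
\qquad I_A(j)\le\frac CN\qquad\text{for all }j.
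\]
\end{thm}

\begin{proof}
Let $w$ be a large integer; all asymptotic statements refer to the limit
$w\to\infty$. Put
\[
\rho=2^{-w}\sum_{k=0}^5\binom wk,\qquad m=\lceil w^4/\rho\rceil,\qquad
n=w^4+w^3,\qquad N=mw.
\]
Divide $I$ into $m$ blocks of size $w$. Call a block \emph{full} if all
its coordinates equal $1$, and let $A$ be the event that some block is
full.

Let $Y$ be uniform on $\Om$. Call a block \emph{eligible} if $Y$ has at
most five zeros in it, and let $M$ be the number of eligible blocks.
Then $M$ is binomial with parameters $m$ and $\rho$, and
\begin{equation}\label{moments}
w^4\le\EE M\le w^4+1,\qquad \var(M)\le w^4+1,\qquad m2^{-w}=O(1/w).
\end{equation}
Given $Y$, form a random graph whose vertices are the eligible blocks
together with $(n-M)^+$ dummy vertices, each pair being joined
independently with probability $n^{-2}$. Obtain $X$ from $Y$ by making
full every eligible block that is not isolated in this graph, and let
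$\mu$ be the law of $X$. The graph may have no edges, so $\mu$ is
positive. Both $\mu$ and $A$ are invariant under the permutations that
preserve the partition into blocks.

We check positive association. Given $Y$, the vector $X$ is an
increasing function of independent edge variables, and so its
conditional law is positively associated. Suppose that $y\le y'$. Every
block eligible for $y$ is eligible for $y'$, and the number
$\max\{M,n\}$ of vertices is no greater for $y$ than for $y'$. We may
therefore embed the vertex set for $y$ in that for $y'$, fixing the
blocks eligible for $y$, and realize the first graph as an induced
subgraph of the second. The resulting configurations satisfy $X\le X'$.
Hence, for increasing $f$ and $g$, the functions $\EE(f(X)\mid Y)$ and
$\EE(g(X)\mid Y)$ are increasing in $Y$, and both terms on the right
side of
\[
\cov(f(X),g(X))=\EE\cov(f(X),g(X)\mid Y)
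+\cov\bigl(\EE(f(X)\mid Y),\EE(g(X)\mid Y)\bigr)
\]
are non-negative.

Let $a(y)=\PP(X\in A\mid Y=y)$. If $Y\in A$ then $a(Y)=1$. Otherwise
$a(Y)=\alpha(M)$, where
\[
\alpha(M)=1-(1-n^{-2})^{d(M)},\qquad
d(M)=\binom{\max\{M,n\}}2-\binom{(n-M)^+}2 .
\]
By (\ref{moments}), $\PP(Y\in A)\to0$ and $M/n\to1$ in probability, so
that $\mu(A)\to1-e^{-1/2}\in(\frac13,\frac23)$. Furthermore,
\begin{equation}\label{added}
\EE(|X|-|Y|)\le5n^{-2}\,\EE\bigl[M\max\{M,n\}\bigr]=O(1),
\end{equation}
whence $\mu(X_j=1)\to\frac12$.

By symmetry and (\ref{inf}), it remains to show that
$\cov(1_A(X),|X|)=O(1)$. Since $X\ge Y$, it suffices by (\ref{added}) to
bound
\[
\cov(1_A(X),|Y|)=\cov(a(Y),|Y|)
=\tfrac12\,\EE\sum_{i:\,Y_i=1}\bigl[a(Y)-a(Y^{i-})\bigr].
\]
The summand is at most $1$ if the block of $i$ is full, it is at most
$\alpha(M)-\alpha(M-1)$ if that block has exactly five zeros, and it
vanishes otherwise. The full blocks contribute at most
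$wm2^{-w}=O(1)$ in expectation. For the other terms, note that
$\alpha(M)-\alpha(M-1)\le n^{-2}[d(M)-d(M-1)]$, and that $d(M)-d(M-1)$
equals $n-M$ if $1\le M\le n$, and $M-1$ if $M>n$. Their contribution is
therefore at most
\[
\frac wn\,\EE(n-M)^++\frac w{n^2}\,\EE\bigl[M^21_{\{M>n\}}\bigr].
\]
By (\ref{moments}), $\EE(n-M)^+=O(w^3)$. Chebyshev's inequality gives
$\PP(M>n)=O(w^{-2})$, so that
\[
\EE\bigl[M^21_{\{M>n\}}\bigr]\le2(\EE M)^2\,\PP(M>n)+2\var(M)=O(w^6).
\]
Since $n\ge w^4$, the contribution is $O(1)$, as required.
\end{proof}

\section{The remaining logarithm}

Consider the infimum of $N\max_jI_A(j)$ over positive monotonic measures
with susceptibility $\chi$ and increasing events with probability in
$[\frac14,\frac34]$. By (\ref{max}) and (\ref{example}), it lies between
constant multiples of
\[
\log N+\frac{\chi}{\log(e\chi)}\qquad\text{and}\qquad\log N+\chi .
\]
We have not closed this gap, and we conjecture that the second
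expression is the true order. This would follow if (\ref{correq}) held
with an absolute constant in place of $9\log(2eK)$. For the uniform
measure, such a statement contains (\ref{chv}), and so a proof would
extend that result of \cite{CLL} to all monotonic measures. In the
argument above the logarithm enters only at (\ref{scale}), where a
single value of $r$ is selected.

\begin{thebibliography}{99}

\bibitem{BOL} M. Ben-Or and N. Linial, Collective coin flipping, in
\emph{Randomness and Computation}, Academic Press, 1990, 91--115.

\bibitem{vdBG} J. van den Berg and A. Gandolfi, BK-type inequalities and
generalized random-cluster representations, \emph{Probab. Theory Related
Fields} 157 (2013), 157--181.

\bibitem{BGK} C. E. Bezuidenhout, G. R. Grimmett, and H. Kesten, Strict
inequality for critical values of Potts models and random-cluster
processes, \emph{Comm. Math. Phys.} 158 (1993), 1--16.

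\bibitem{BKKKL} J. Bourgain, J. Kahn, G. Kalai, Y. Katznelson, and
N. Linial, The influence of variables in product spaces, \emph{Israel J.
Math.} 77 (1992), 55--64.

\bibitem{CLL} F. Chang, H. Liu, and M. Liu, A proof of Chv\'atal's
conjecture via a sharp correlation inequality, arXiv:2609.19123 (2026).

\bibitem{CHI} D. Chelkak, C. Hongler, and K. Izyurov, Conformal
invariance of spin correlations in the planar Ising model, \emph{Ann. of
Math.} 181 (2015), 1087--1138.

\bibitem{DRT} H. Duminil-Copin, A. Raoufi, and V. Tassion, Sharp phase
transition for the random-cluster and Potts models via decision trees,
\emph{Ann. of Math.} 189 (2019), 75--99.

\bibitem{ES} B. Efron and C. Stein, The jackknife estimate of variance,
\emph{Ann. Statist.} 9 (1981), 586--596.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Correlation
inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} 22
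(1971), 89--103.

\bibitem{FKKK} E. Friedgut, J. Kahn, G. Kalai, and N. Keller, Chv\'atal's
conjecture and correlation inequalities, \emph{J. Combin. Theory Ser. A}
156 (2018), 22--43.

\bibitem{Gan} A. Gandolfi, FKG (and other inequalities) via (generalized)
FK representation (and iterated folding), arXiv:1801.00621 (2018).

\bibitem{GG06} B. T. Graham and G. R. Grimmett, Influence and
sharp-threshold theorems for monotonic measures, \emph{Ann. Probab.} 34
(2006), 1726--1745; arXiv:math/0505057.

\bibitem{GG11} B. T. Graham and G. R. Grimmett, Sharp thresholds for the
random-cluster and Ising models, \emph{Ann. Appl. Probab.} 21 (2011),
240--265.

\bibitem{G-RC} G. R. Grimmett, \emph{The Random-Cluster Model}, Springer,
2006.

\bibitem{Kahn} J. Kahn, A note on positive association, arXiv:2210.08653
(2022).

\bibitem{KKL} J. Kahn, G. Kalai, and N. Linial, The influence of
variables on Boolean functions, in \emph{Proc. 29th Symposium on
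Foundations of Computer Science}, 1988, 68--80.

\bibitem{Kee} P. Keevash, On Kahn's flow conjecture, arXiv:2609.23595
(2026).

\bibitem{KLMM} F. Koehler, N. Lifshitz, D. Minzer, and E. Mossel,
Influences in mixing measures, arXiv:2307.07625 (2023).

\bibitem{MW} B. M. McCoy and T. T. Wu, \emph{The Two-Dimensional Ising
Model}, Harvard University Press, 1973.

\bibitem{Tal} M. Talagrand, How much are increasing sets positively
correlated?, \emph{Combinatorica} 16 (1996), 243--258.

\end{thebibliography}

\end{document}
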